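\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Degree of the moduli of instantons]{Degree of the moduli space of mathematical instanton vector bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restriction to a pair of planes presents the moduli space of framed rank-2 instantons of charge $n$ on $\PP^3$ as a branched cover of a product of two moduli spaces of plane bundles. It has been asserted that this map is birational. We prove that its degree is $\exp(n^{3/2+o(1)})$, and we construct a component on which the logarithm of the degree has exact order $n^{3/2}$. Consequently, in Barth's coordinates, every algebraic curve joining two general points of this component has degree exponential in $\sqrt n$. The same lower bound holds for any rational parametrization.

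Bibliography: 20 items.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An \emph{$n$-instanton} is a vector bundle $E$ of rank 2 on $\PP^3$ such that
\[
c_1(E)=0,\qquad c_2(E)=n\ge1,\qquad h^0(E)=h^1(E(-2))=0 .
\]
Let $I_n$ be the moduli scheme of $n$-instantons. Its expected dimension is $8n-3$. Irreducibility of $I_n$ is the main statement of \cite{T1}, \cite{T2}, and smoothness is that of \cite{JV}. Neither statement is used below.

The third classical problem about $I_n$ is to parametrize it. Rationality is known for $n=1,2,3,5$, see \cite{H}, \cite{ES}, \cite{Ka}, and unirationality for $n=4,6,7$ is proved in \cite{MT}. For arbitrary $n$, the natural source of parameters is restriction to a pair of planes, because plane bundles are well understood and the numbers of moduli agree. The preprint \cite{HT} announces the rationality of $I_n$ along these lines, asserting that a general instanton is determined by this restriction. Here we find the order of growth of the number of instantons with a given restriction.

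Fix two planes $\Pi_0,\Pi_1\subset\PP^3$ meeting in a line $l$. A \emph{framing} of a bundle is a trivialization over $l$. The moduli scheme $M_n$ of framed $n$-instantons is a principal $PGL(2)$-bundle over a dense open subset of $I_n$. The moduli space $U_n$ of framed rank-2 bundles on a plane with $c_2=n$ is smooth and irreducible of dimension $4n$, see \cite{B1}, \cite{D}. Restriction to $\Pi_0$ and $\Pi_1$ gives a morphism
\begin{equation}\label{rho}
\rho:M_n\longrightarrow U_n\times U_n .
\end{equation}
Call an irreducible component $M$ of $M_n$ \emph{transversal} if $\rho$ is \'etale at its general point. Such a component is generically smooth of dimension $8n$. We write $d(M)$ for the degree of $\rho|_M$, and we set
\[
d_n:=\sum_{M\ \mathrm{transversal}}d(M).
\]

Throughout the paper $n\ge6$, and $s$ is the largest integer with $s(s+1)/2\le n$. Put
\begin{equation}\label{genus}
g:=1+\frac{s(s+1)(2s-5)}6=\frac{2\sqrt2}{3}\,n^{3/2}+O(n).
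\end{equation}
Our main results are the following, where $c$ denotes an absolute constant.

\begin{theorem}\label{main}
There exists a transversal component $M_n^*$ of $M_n$ such that
\[
2^{g/5}\le d(M_n^*)\le 2^{c\,n^{3/2}} .
\]
In particular, $\log d(M_n^*)$ has exact order $n^{3/2}$.
\end{theorem}

\begin{theorem}\label{total}
One has $3^g\le d_n\le n^{c\,n^{3/2}}$.
\end{theorem}

These estimates contradict the assertion of \cite{HT} quoted above. For comparison, degeneration to unions of lines gives $d_n\ge n!$, while B\'ezout's theorem applied to Barth's equations gives $d_n\le2^{n^2}$ (Remarks \ref{bezout} and \ref{lines}). Neither has the right order of growth.

Since $\dim M_n^*$ is only linear in $n$, Theorem \ref{main} restricts all parametrizations, whether or not they involve planes. Let $X_n^*$ be the closure of the set of solutions of Barth's equations (\ref{barth}) which define points of $M_n^*$.

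\begin{corollary}\label{curves}
Suppose that two general points of an irreducible component of $X_n^*$ are joined in it by an irreducible curve of degree at most $e$, of any genus. Then
\[
e\ge \frac{2^{g/(40n)}}{2n+1},
\]
so that $e\ge2^{\sqrt n/50}$ for large $n$. The same holds if this component is parametrized by rational functions whose numerators and common denominator have degree at most $e$.
\end{corollary}

These results fall short of determining the birational type of $I_n$. They rule out parametrizations of polynomially bounded degree, but they do not decide unirationality, nor do they give the Kodaira dimension of $I_n/PGL(4)$. Also, we do not prove independently of \cite{T1}, \cite{T2} that $M_n^*$ contains the 't Hooft bundles.

The proofs use several known ideas. Degenerations of instantons along space curves with theta-characteristics appear in \cite{MTr}, \cite{GS}, \cite{JMT}. Curves with $h^0(N_C(-2))=0$, including the determinantal ones used here, go back to Ellingsrud and Hirschowitz \cite{EH}. Their relation to commuting matrices and hyperk\"ahler geometry is studied in \cite{BP}. The number $3^g$ comes from a theorem of Pareschi and Salvati Manni \cite{PS}.

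The paper is organized as follows. In section \ref{general} we identify a fibre of $\rho$ with the set of solutions of a square system of equations on $O(n)$. In section \ref{spin} we show that a curve with $h^0(N_C(-2))=0$, together with a noneffective theta-characteristic, gives a simple solution which deforms to an instanton. In section \ref{lower} we apply this to determinantal curves and obtain $M_n^*$ and both lower bounds. For the upper bounds we describe an instanton by $O(n^{3/2})$ unknowns in place of the $O(n^2)$ entries of its monad. These unknowns are Pl\"ucker coordinates in section \ref{plucker} and moments of the matrices in section \ref{moments}. A lemma on quadratic forms over $\mathbb F_2$ is proved in the Appendix (section \ref{appendix}).

\section{Notation and conventions}\label{notation}

We work over $\CC$. Coordinates $(\lambda_0:\lambda_1:z:y)$ on $\PP^3$ are chosen so that $\Pi_0=\{\lambda_1=0\}$ and $\Pi_1=\{\lambda_0=0\}$. We write $\lambda=(\lambda_0,\lambda_1)$, and $S_k$ is the space of forms of degree $k$ on $\PP^3$. The projection $\lambda:\PP^3\smallsetminus l\to\PP^1$ identifies $\PP^3\smallsetminus l$ with the total space of $\cO_{\PP^1}(1)^{\oplus2}$. Vectors of $\CC^n$ are columns, and $\so(n)$ is the space of skew-symmetric matrices.

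A \emph{theta-characteristic} on a smooth, possibly disconnected, curve $C$ is a line bundle $\theta$ with $\theta^2\simeq\omega_C$. It is \emph{noneffective} if $h^0(\theta)=0$, in which case also $h^1(\theta)=0$.

We use B\'ezout's theorem in two forms, see \cite[Example 8.3.1]{F}. A subset of $\CC^N$ defined by any number of equations of degree at most $e$ has at most $e^N$ irreducible components. The intersection of a projective variety $W$ with a linear space has at most $\deg W$ isolated points.

\section{Barth's equations. Fibres of the map $\rho$}\label{general}

\subsection{The schemes $Y$ and $X$}
Let $\mathbf V$ be the space of quadruples $x=(A,B,a,b)$, where $A,B$ are symmetric $n\times n$ matrices and $a,b\in\CC^n$. The group $O(n)$ acts on $\mathbf V$, and $\phi\in\so(n)$ acts by $\phi x=([\phi,A],[\phi,B],\phi a,\phi b)$. Set
\[
\mu(x):=[A,B]+ab^T-ba^T\in\so(n),\qquad
\mu(x,x'):=\mu(x+x')-\mu(x)-\mu(x'),
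\]
and let $Y$ be the scheme $\mu^{-1}(0)$. A direct computation gives
\[
\tr\bigl(\phi\,\mu(x,x')\bigr)=\omega(\phi x,x'),\qquad
\omega(x,x'):=\tr(AB'-BA')+2(a^Tb'-b^Ta').
\]
The form $\omega$ is nondegenerate. Hence $d\mu$ is surjective, and $Y$ is smooth, at every point with finite stabilizer.

A point $x\in Y$ is \emph{regular} if no common eigenvector of $A$ and $B$ is orthogonal to both $a$ and $b$. Equivalently, $a$ and $b$ generate $\CC^n$ under $A$ and $B$. Indeed, the orthogonal complement of the subspace they generate is invariant under $A$ and $B$, and these two matrices commute on it. In particular, $O(n)$ acts freely on the set $Y^\reg$ of regular points.

Let $X\subset\mathbf V\times\mathbf V$ be the scheme given by \emph{Barth's equations}
\begin{equation}\label{barth}
\mu(x_0)=\mu(x_1)=\mu(x_0,x_1)=0 .
\end{equation}
They say that $x(\lambda):=\lambda_0x_0+\lambda_1x_1$ lies in $Y$ for all $\lambda$. To a point of $X$ we attach the matrix of linear forms
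\begin{equation}\label{alpha}
\alpha^T=\bigl(A(\lambda)-z\ \big|\ B(\lambda)-y\ \big|\ a(\lambda)\ \big|\ b(\lambda)\bigr)
\end{equation}
and the complex
\begin{equation}\label{monad}
\cO(-1)^{n}\xrightarrow{\ \alpha\ }\cO^{2n+2}\xrightarrow{\ \alpha^TJ\ }\cO(1)^n .
\end{equation}
Here $J$ is the symplectic matrix for which $\alpha^TJ\alpha=\mu(x(\lambda))$. The map $\alpha$ is always injective along $l$. It is injective everywhere exactly when $x(\lambda)$ is regular for all $\lambda\ne0$. Let $X^\reg$ be the open subset of $X$ where this holds.

By the standard monad description (\cite{B2}, \cite{D}; see also \cite{MT}), taking the cohomology of (\ref{monad}) gives
\[
M_n=X^\reg/O(n),\qquad U_n=Y^\reg/O(n),\qquad \rho[x_0,x_1]=([x_0],[x_1]).
\]

\subsection{Transversal solutions}
Consider the scheme
\[
Z:=\{(x_0,x_1,h)\in Y\times Y\times O(n)\mid \mu(x_0,hx_1)=0\}.
\]
The map $(x_0,x_1,h)\mapsto((x_0,hx_1),h)$ is an isomorphism
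\begin{equation}\label{ZX}
Z\simeq X\times O(n).
\end{equation}
Let $Z^\reg$ correspond to $X^\reg\times O(n)$. Since $O(n)$ acts freely on $Y^\reg$, the projection $Z^\reg\to Y^\reg\times Y^\reg$ is the base change of $\rho$.

\begin{definition}
A point $(x_0,x_1)\in X$ is \emph{transversal} if $x_0$ and $x_1$ have finite stabilizers and the map
\[
L:\so(n)\to\so(n),\qquad \phi\mapsto\mu(x_0,\phi x_1),
\]
is injective.
\end{definition}

\begin{lemma}\label{etale}
At a transversal point $X$ is smooth, and $Z\to Y\times Y$ is \'etale at the corresponding points of $Z$. A point of $X^\reg$ is transversal if and only if $\rho$ is \'etale at its image in $M_n$.
\end{lemma}

\begin{proof}
The scheme $Z$ is cut out of $Y\times Y\times O(n)$ by $\dim O(n)$ equations, and $L$ is their Jacobian along $O(n)$. So $Z\to Y\times Y$ is \'etale exactly where $L$ is invertible. Since $Y$ is smooth at points with finite stabilizer, the smoothness of $X$ follows from (\ref{ZX}).
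\end{proof}

\begin{remark}\label{bezout}
The entries of $h$ are $n^2$ unknowns subject to quadratic equations. Thus $d_n\le2^{n^2}$.
\end{remark}

\section{Curves with theta-characteristics and related solutions}\label{spin}

\begin{definition}
A pair $(C,\theta)$ is \emph{admissible} if

(i) $C\subset\PP^3\smallsetminus l$ is a smooth projective curve of degree $n$, possibly disconnected, which meets $\Pi_0$ and $\Pi_1$ transversally;

(ii) $h^0(N_C(-2))=0$;

(iii) $\theta$ is a noneffective theta-characteristic on $C$.
\end{definition}

\subsection{The solution attached to an admissible pair}
The projection $\pi:C\to\PP^1$ is finite of degree $n$. The bundle $\pi_*\theta$ has no cohomology, so it is a sum of copies of $\cO(-1)$. Therefore
\begin{equation}\label{push}
\pi_*(\theta(1))=H\otimes\cO_{\PP^1},\qquad H:=H^0(\theta(1)),\qquad\dim H=n .
\end{equation}
An isomorphism $\theta(1)^2\simeq\omega_{C/\PP^1}$ and duality for $\pi$ give a nondegenerate symmetric form on (\ref{push}). This form is constant, and we choose an orthonormal basis of $H$.

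Multiplication by $z$ and by $y$ is then given by commuting symmetric matrices $A(\lambda)$ and $B(\lambda)$, linear in $\lambda$. Taking $a=b=0$, we obtain a point
\[
x^\theta=(x_0,x_1)\in X,
\]
well defined up to $O(n)$. The matrices make $H\otimes\cO_{\PP^1}$ into a sheaf on $\PP^3\smallsetminus l$, and this sheaf is $\theta(1)$. So $x^\theta$ determines $\theta$.

The joint eigenvalues of $(A_i,B_i)$ are the $n$ distinct points of $C\cap\Pi_i$. Hence $A_i$ and $B_i$ are diagonal in some orthonormal basis. This has two consequences:
\begin{gather}
\text{the $O(n)$-orbit of $x_i$ depends only on $C$;}\label{orbit}\\
\text{every matrix commuting with $A_i$ and $B_i$ is symmetric.}\label{symm}
\end{gather}

\begin{proposition}\label{transv}
The point $x^\theta$ is transversal.
\end{proposition}

\begin{proof}
The stabilizers of $x_0$ and $x_1$ are finite by (\ref{symm}). Let $\phi\in\ker L$. Then $(x_0,\,x_1+\varepsilon\phi x_1)$ solves (\ref{barth}) over $\CC[\varepsilon]$, $\varepsilon^2=0$, and still has $a=b=0$. Its matrices commute, so they define a flat first order deformation $\mathcal F$ of the sheaf $\theta(1)$. By Nakayama's lemma $\mathcal F$ is locally cyclic. Hence it is a line bundle on a flat deformation $\mathcal C$ of $C$, given by some $\nu\in H^0(N_C)$.

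Over each plane $\Pi_i$ the deformed matrices are conjugate to the original ones. So $\mathcal C\cap\Pi_i$ is the trivial deformation of $C\cap\Pi_i$. Since the intersections are transversal, $\nu$ vanishes on $C\cap(\Pi_0\cup\Pi_1)$. Condition (ii) gives $\nu=0$.

Thus $\mathcal F$ is a deformation of the line bundle $\theta(1)$ on the fixed curve $C$, with a class $\eta\in H^1(\cO_C)$. The deformed matrices are symmetric, so duality for $\pi$ gives $\mathcal F^2\simeq\omega_{C/\PP^1}\otimes\CC[\varepsilon]$. Hence $2\eta=0$, and the deformation $\mathcal F$ is trivial.

By (\ref{push}), a trivialization is given by a constant matrix $1+\varepsilon\psi$. So there is a matrix $\psi$ which commutes with $A_0,B_0$ and for which $\psi-\phi$ commutes with $A_1,B_1$. By (\ref{symm}) both $\psi$ and $\psi-\phi$ are symmetric. As $\phi$ is skew-symmetric, $\phi=0$.
\end{proof}

\subsection{Deformation to instantons}
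By (\ref{push}), the sections $\lambda_0a_0+\lambda_1a_1$ with $a_i\in H$ form the space $H^0(\theta(2))$ and generate $\theta(2)$. Since $C$ is a curve, we may choose two such sections $a(\lambda)$, $b(\lambda)$ without common zeros.

The equations (\ref{barth}) are quadratic in the vector variables, and these vanish at $x^\theta$. So the pencil $(0,0,a(\lambda),b(\lambda))$ is a tangent vector to $X$ at $x^\theta$. By Proposition \ref{transv} and Lemma \ref{etale}, $X$ is smooth there. Hence there is an analytic arc $x^t$ in $X$, with $x^0=x^\theta$, whose vector parts are
\begin{equation}\label{arc}
a^t(\lambda)=t\,a(\lambda)+O(t^2),\qquad b^t(\lambda)=t\,b(\lambda)+O(t^2).
\end{equation}

\begin{proposition}\label{smoothing}
For small $t\ne0$ the point $x^t$ lies in $X^\reg$, and so defines an instanton $E_t$. If $k\ge0$ is such that
\begin{equation}\label{hyp}
h^1(\mathcal I_C(k))=0,\qquad h^1(\theta^{-1}(k-2))=0,
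\end{equation}
then $h^1(E_t(k))=0$ for small $t\neq0$.
\end{proposition}

\begin{proof}
Take the matrix (\ref{alpha}) of $x^t$ and divide its last two columns by $t$. The result $\beta_t$ has the same image as $\alpha^TJ$ for $t\neq0$. By (\ref{arc}) it has the limit
\[
\beta_0=\bigl(A(\lambda)-z\ \big|\ B(\lambda)-y\ \big|\ a(\lambda)\ \big|\ b(\lambda)\bigr):\ \cO^{2n+2}\to\cO(1)^n .
\]
The cokernel of the first two blocks of $\beta_0$ is $\theta(2)$, which is generated by $a(\lambda)$ and $b(\lambda)$. So $\beta_0$ is surjective. Hence $\beta_t$ is surjective for small $t$, which is the first assertion.

By (\ref{monad}), $H^1(E_t(k))$ is the cokernel of $\beta_t:S_k^{2n+2}\to H\otimes S_{k+1}$. It suffices to show that this map is onto for $t=0$. Modulo the image of the first two blocks, the variables $z$ and $y$ can be eliminated. By (\ref{push}) the quotient is
\[
H\otimes\CC[\lambda_0,\lambda_1]_{k+1}=H^0(\theta(k+2)).
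\]
So we need the surjectivity of the composition
\[
S_k^{\oplus2}\to H^0(\cO_C(k))^{\oplus 2}\xrightarrow{(a,b)}H^0(\theta(k+2)).
\]
It follows from (\ref{hyp}) and the exact triple
\[
0\to\theta^{-1}(k-2)\to\cO_C(k)^{\oplus2}\to\theta(k+2)\to0 .\qedhere
\]
\end{proof}

Exactly one irreducible component of $X$ passes through the smooth point $x^\theta$. Its general point is transversal, and lies in $X^\reg$ by Proposition \ref{smoothing}. It therefore defines a transversal component
\[
M(C,\theta)\subset M_n .
\]
In a family of admissible pairs, $x^\theta$ can locally be chosen to vary holomorphically, and it stays in the smooth locus of $X$. Hence \emph{$M(C,\theta)$ is constant in connected families of admissible pairs}.

\begin{proposition}\label{count}
Let $(C,\theta_1),\dots,(C,\theta_r)$ be admissible pairs with the same curve and distinct theta-characteristics. Then $d_n\ge r$. If all $M(C,\theta_j)$ are equal to one component $M$, then $d(M)\ge r$.
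\end{proposition}

\begin{proof}
By (\ref{orbit}) we may write $x^{\theta_j}=(x_0,h_jx_1)$ with fixed $x_0,x_1$ and with $h_j\in O(n)$. The $h_j$ are distinct, because $x^\theta$ determines $\theta$. By Lemma \ref{etale}, the projection $Z\to Y\times Y$ is \'etale at the $r$ points $(x_0,x_1,h_j)$. So it has $r$ disjoint sections through these points over a small connected analytic neighbourhood $\Omega$ of $(x_0,x_1)$.

The image of each section is open in $Z$. By (\ref{ZX}) and Proposition \ref{smoothing}, it meets $Z^\reg$ in a dense open subset. Thus a general point of $\Omega$ gives a fibre of $\rho$ with $r$ distinct points at which $\rho$ is \'etale, the $j$-th lying on $M(C,\theta_j)$.
\end{proof}

\begin{remark}\label{lines}
The proof used only that the curves have the same intersections with $\Pi_0$ and $\Pi_1$. Joining $n$ general points of $\Pi_0$ to $n$ general points of $\Pi_1$ by lines in all possible ways, with $\theta=\cO(-1)$, we get $d_n\ge n!$.
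\end{remark}

\section{Determinantal curves. The component $M_n^*$ and the lower bounds}\label{lower}

\subsection{A pencil of determinantal curves}
Since $n\ge6$, we have $s\ge3$. Let $\Phi$ be a general $(s+1)\times(s+1)$ matrix of linear forms on $\PP^3$. By Bertini's theorem,
\[
\Sigma:=\{(p,[v])\in\PP^3\times\PP^s\mid\Phi(p)v=0\}
\]
is a smooth surface. The scheme-theoretic fibres of its two projections are linear spaces, and we claim that both projections are embeddings.

For the projection to $\PP^3$ this holds because square matrices of corank at least 2 have codimension 4. A fibre over $[v]\in\PP^s$ has positive dimension only if the map $\CC^4\to\CC^{s+1}$, $p\mapsto\Phi(p)v$, has rank at most 2. For a fixed $v$ this is a condition of codimension $2(s-1)>s$ on $\Phi$. So it does not occur for general $\Phi$.

Thus $\Sigma$ is a smooth surface in $\PP^3$, hence simply connected, and it carries a Lefschetz pencil $\{D_\tau\}$ of hyperplane sections in $\PP^s$.

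\begin{lemma}[cf. \cite{EH}]\label{det}
A smooth member $D\subset\PP^3$ of this pencil has degree $s(s+1)/2$ and genus $g$, and $h^0(N_D(-2))=0$.
\end{lemma}

\begin{proof}
The curve $D$ is the degeneracy scheme of the restriction of $\Phi$ to a hyperplane of $\CC^{s+1}$. So it has the Hilbert--Burch resolution
\begin{equation}\label{HB}
0\to\cO(-s-1)^{s}\to\cO(-s)^{s+1}\to\mathcal I_D\to0,
\end{equation}
which gives the degree and the genus (\ref{genus}).

The complex of local endomorphisms of this resolution has cohomology sheaves $\mathcal Hom(\mathcal I_D,\mathcal I_D)=\cO$ and $\mathcal Ext^1(\mathcal I_D,\mathcal I_D)=N_D$. Its terms are sums of copies of $\cO(-1)$, $\cO$ and $\cO(1)$. After twisting by $\cO(-2)$, all the terms and the sheaf $\cO$ have no cohomology. Hence $N_D(-2)$ has none.
\end{proof}

After a projective transformation, a general $D_\tau$ misses $l$ and is transversal to $\Pi_0$ and $\Pi_1$. Let $R$ be a union of $m:=n-s(s+1)/2$ general lines; note that $0\le m\le s$. Put
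\[
C_\tau:=D_\tau\sqcup R
\]
for $\tau$ in a sufficiently small Zariski open subset $T\subset\PP^1$. A line has $N(-2)=\cO(-1)^{\oplus2}$, and its only theta-characteristic $\cO(-1)$ is noneffective. So every noneffective theta-characteristic on $D_\tau$, $\tau\in T$, gives an admissible pair $(C_\tau,\theta)$.

\subsection{Proof of the lower bounds}
By the theorem of Pareschi and Salvati Manni \cite{PS}, a theta divisor of a principally polarized abelian variety of dimension $g$ contains at most $4^g-3^g$ points of order dividing 2. Applied to the Jacobian, this shows that $D_\tau$ has at least $3^g$ noneffective theta-characteristics. Proposition \ref{count} now gives
\begin{equation}\label{low1}
d_n\ge3^g .
\end{equation}

The theta-characteristics of the curves $D_\tau$ form a finite \'etale cover of $T$. Noneffectivity is a Zariski open condition. After shrinking $T$, we may therefore assume that it holds everywhere or nowhere on each connected component of this cover. These components correspond to the orbits of the monodromy group.

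Theta-characteristics correspond bijectively to quadratic forms on $H_1(D_\tau,\mathbb F_2)$ whose polar form is the intersection form, and this correspondence commutes with monodromy \cite{M}. Since $H_1(\Sigma,\mathbb Z)=0$, the vanishing cycles of the pencil span $H_1(D_\tau,\mathbb F_2)$. By the Picard--Lefschetz formula, the monodromy group contains the transvections along them. Lemma \ref{forms} of the Appendix then shows that fewer than $3^g$ theta-characteristics have an orbit with at most $2^{g/5}$ elements.

Hence some noneffective $\theta$ has an orbit with more than $2^{g/5}$ elements. For this $\theta$ we set
\[
M_n^*:=M(C_\tau,\theta).
\]
All members of the orbit lie in one connected family of admissible pairs, so they define the same component. By Proposition \ref{count},
\begin{equation}\label{low2}
d(M_n^*)\ge2^{g/5}.
\end{equation}

\section{Pl\"ucker coordinates. End of the proof of Theorem \ref{main}}\label{plucker}

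\begin{lemma}\label{gg}
For a general $E$ in $M_n^*$, the bundle $E(2s+1)$ is globally generated.
\end{lemma}

\begin{proof}
We check (\ref{hyp}) for $C=C_\tau$ and $k=2s$. The components of $C$ are disjoint. So the tensor product of (\ref{HB}) with the Koszul resolutions of the ideals of the $m$ lines is a resolution of $\mathcal I_C$. Its $i$-th term is a sum of copies of $\cO(-s-m-i)$. Hence $\mathcal I_C$ is $(s+m)$-regular, and $h^1(\mathcal I_C(2s))=0$.

By (\ref{genus}), $3(g-1)=(2s-5)\deg D_\tau$. So $\theta^{-1}(2s-2)$ has degree greater than $2g-2$ on $D_\tau$, and it has positive degree on each line. Thus its $h^1$ vanishes.

Proposition \ref{smoothing} and semicontinuity give $h^1(E(2s))=0$ for general $E$. The monad gives $h^2(E(j))=h^3(E(j))=0$ for $j\ge0$. So $E$ is $(2s+1)$-regular.
\end{proof}

Put $k:=2s+1$ and choose a general point $u\in U_n\times U_n$. Then $\rho^{-1}(u)\cap M_n^*$ consists of $d(M_n^*)$ points. Each of them is isolated in $\rho^{-1}(u)$, and for each of them $E(k)$ is globally generated.

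Glue the two plane bundles given by $u$ along $l$, using their framings. We obtain a framed bundle $F$ on $Q:=\Pi_0\cup\Pi_1$ with trivialized determinant. A rank-2 bundle on a plane which is trivial on a line has at most $2\binom{k+2}2$ sections in twist $k$. So $h^0(F(k))\le4\binom{k+2}2$.

Consider the affine algebraic set
\[
P:=\left\{(p,\sigma)\in(\wedge^2\CC^5\otimes S_{2k})\times H^0(F(k))^{\oplus5}\ \middle|\
p\wedge p=0,\ \ p_{ij}|_Q=\sigma_i\wedge\sigma_j\right\}.
\]
It is defined by equations of degree at most 2 in
\begin{equation}\label{N}
N\le10\binom{2k+3}3+20\binom{k+2}2=O(n^{3/2})
\end{equation}
unknowns.

Suppose that the forms $p_{ij}$ have no common zero. Then they are the Pl\"ucker coordinates of a rank-2 quotient bundle $\cO^{5}\to E_p(k)$ on $\PP^3$, with $c_1(E_p)=0$. On $Q$ this quotient has the same Pl\"ucker coordinates as $\sigma:\cO_Q^5\to F(k)$. So $E_p|_Q$ is identified with $F$, and in particular $E_p$ is framed. Let $P^0\subset P$ be the open subset where the $p_{ij}$ have no common zero and $E_p$ is an instanton. We obtain a morphism
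\[
P^0\longrightarrow\rho^{-1}(u).
\]

A globally generated rank-2 bundle on a threefold is generated by five sections. Hence the image of this morphism contains all points of $\rho^{-1}(u)\cap M_n^*$. These points are isolated in $\rho^{-1}(u)$, so their preimages are pairwise disjoint nonempty open subsets of $P$. Therefore $P$ has at least $d(M_n^*)$ irreducible components, and B\'ezout's theorem gives $d(M_n^*)\le2^N$. Together with (\ref{N}) and (\ref{low2}), this proves Theorem \ref{main}. \qed

\section{Moments. Proofs of Theorem \ref{total} and Corollary \ref{curves}}\label{moments}

Lemma \ref{gg} concerns only the component $M_n^*$. To treat all transversal components together, we use coordinates which require information only about the two plane bundles.

\subsection{Moments of a point of $Y$}
For $x\in Y$ and $u,v\in\{a,b\}$, set
\[
m_{ij}^{uv}(x):=u^TA^iB^jv .
\]
This is an $O(n)$-invariant, homogeneous of degree $i+j+2$. We call $i+j$ its \emph{order} and $i+j+2$ its \emph{weight}. Let $\mathbf m(x)$ be the collection of all moments of order at most $2n-1$, and let $\overline Y$ be the closure of $\mathbf m(Y)$.

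On $Y$ we have $BA=AB+ab^T-ba^T$. Repeated use of this relation gives the following fact.

\medskip
(*) \emph{For a word $w$ of length $r$ in $A$ and $B$, the function $u^Twv$ on $Y$ is a weighted homogeneous polynomial, of weight $r+2$, in the moments of order at most $r$.}
\medskip

Let $K=K(x)$ be an $n\times n$ matrix whose columns have the form $wu$, for fixed words $w$ of length at most $r$. Put
\begin{equation}\label{gram}
\begin{gathered}
\Gamma=K^TK,\qquad\Gamma_A=K^TAK,\qquad\Gamma_B=K^TBK,\\
\gamma_a=K^Ta,\qquad\gamma_b=K^Tb .
\end{gathered}
\end{equation}
By (*), their entries are weighted homogeneous polynomials in the moments of order at most $2r+1$. We fix such polynomials, keeping the three matrices symmetric. Where $\det\Gamma\ne0$, we have
\begin{gather}
\Gamma_A\Gamma^{-1}\Gamma_B-\Gamma_B\Gamma^{-1}\Gamma_A+\gamma_a\gamma_b^T-\gamma_b\gamma_a^T=0,\label{gramADHM}\\
m_{ij}^{uv}=\gamma_u^T(\Gamma^{-1}\Gamma_A)^i(\Gamma^{-1}\Gamma_B)^j\Gamma^{-1}\gamma_v .\label{recover}
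\end{gather}

Conversely, take any three symmetric matrices and two vectors which satisfy $\det\Gamma\neq0$ and (\ref{gramADHM}). Write $\Gamma=K^TK$, which determines $K$ up to $O(n)$, and solve (\ref{gram}) for $A,B,a,b$. The result is a point of $Y$, unique up to $O(n)$, whose moments are given by (\ref{recover}).

\begin{lemma}\label{embed}
(i) The map $\mathbf m$ identifies $U_n$ with an open subset of $\overline Y$.

(ii) A point of $M_n$ is determined by the binary forms $\mathbf m(x(\lambda))$.
\end{lemma}

\begin{proof}
(i) For a regular $x$ we can choose $K$ with $r\le n-1$ and $\det K(x)\neq0$. The open set $Y_K:=\{\det\Gamma\ne0\}\subset Y$ consists of regular points. It is the full preimage of the open subset $\{\det\Gamma\ne0\}$ of the space of moments.

The data (\ref{gram}) identify $Y_K/O(n)$ with a closed subscheme of the space of all such data with $\det\Gamma\neq0$. Its equations are (\ref{gramADHM}) and the condition that the chosen words, evaluated on the reconstructed point, give the columns of $K$. This closed embedding factors through $\mathbf m$. Hence $\mathbf m$ is a closed embedding of $Y_K/O(n)$ into $\{\det\Gamma\ne0\}$, and (i) follows.

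(ii) Suppose that $x,x'\in X^\reg$ give the same forms. By (i), $x'(\lambda)=h(\lambda)x(\lambda)$ for a unique $h(\lambda)\in O(n)$. This defines a morphism $\PP^1\to O(n)$, which must be constant.
\end{proof}

\subsection{Proof of Theorem \ref{total}}
In view of (\ref{low1}), only the upper bound remains.

Let $r$ be the least integer with $\binom{r+2}2\ge n$. Take $A$ and $B$ diagonal with general entries, $a=(1,\dots,1)^T$ and $b=0$. This is a point of $Y$. The vectors $A^iB^ja$ with $i+j\le r$ span $\CC^n$, because $n$ general points of the plane impose independent conditions on polynomials of degree $r$. Choose the columns of $K$ among these vectors so that $\Delta:=\det\Gamma$ is nonzero at this point. Since $U_n$ is irreducible, $\Delta$ is nonzero at a general point of $U_n$. The data (\ref{gram}) now involve only moments of order at most
\[
k:=2r+1=O(\sqrt n).
\]

Fix a general point $([x_0],[x_1])\in U_n\times U_n$. As unknowns we take the coefficients of binary forms
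\[
f=\bigl(f_{ij}^{uv}(\lambda)\bigr)_{i+j\le k},\qquad\deg f_{ij}^{uv}=i+j+2 .
\]
Their number is $N=O(k^3)=O(n^{3/2})$. Substitute $f$ for the moments in (\ref{gram}). Let $\tilde f=(\tilde f_{ij}^{uv})_{i+j\le2n-1}$ be the homogeneous rational functions of $\lambda$ given by the right side of (\ref{recover}). Define $\mathcal W\subset\CC^N$ by the following conditions:

\smallskip
(a) $f(1,0)$ and $f(0,1)$ are the moments of $x_0$ and $x_1$ respectively;

(b) the equation (\ref{gramADHM}) holds identically in $\lambda$;

(c) each $\tilde f_{ij}^{uv}$ is a polynomial in $\lambda$, and it equals $f_{ij}^{uv}$ when $i+j\le k$.
\smallskip

The numerators and denominators in (\ref{gramADHM}) and (\ref{recover}) have degree bounded by a fixed power of $n$, both in $\lambda$ and in the unknowns. The denominators are powers of $\Delta(f(\lambda))$. By (a), the leading coefficient of $\Delta(f(\lambda))$ in $\lambda_0$ is the nonzero constant $\Delta(x_0)$. Division with remainder therefore turns (c) into polynomial equations, and it shows that the coefficients of $\tilde f$ are polynomial functions on $\mathcal W$. Thus $\mathcal W$ is defined by equations of degree at most $n^{c'}$, for an absolute constant $c'$. By B\'ezout's theorem it has at most $n^{c'N}$ isolated points.

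For $f\in\mathcal W$, condition (b) gives $\tilde f(\lambda)\in\mathbf m(Y)$ whenever $\Delta(f(\lambda))\neq0$. By continuity,
\begin{equation}\label{inY}
\tilde f(\lambda)\in\overline Y\quad\text{for all }\lambda .
\end{equation}

Each of the $d_n$ transversal points $[x]$ of the fibre of $\rho$ gives a point $f\in\mathcal W$ with $\tilde f(\lambda)=\mathbf m(x(\lambda))$. These points are distinct by Lemma \ref{embed}(ii). It remains to prove that they are isolated in $\mathcal W$. We may choose the representatives so that $x=(x_0,x_1)$.

On $\PP^1$ consider the complex
\[
\so(n)\otimes\cO\xrightarrow{\ \phi\mapsto\phi x(\lambda)\ }\mathbf V\otimes\cO(1)
\xrightarrow{\ \mu(x(\lambda),\,\cdot\,)\ }\so(n)\otimes\cO(2).
\]
It is a monad, because every $x(\lambda)$ is regular. The fibres of its cohomology bundle $\mathcal T$ are the tangent spaces to $U_n$ at the points $[x(\lambda)]$. By Lemma \ref{embed}(i), the differential of $\mathbf m$ embeds $\mathcal T$ as a subbundle of $\bigoplus\cO(i+j+2)$.

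Suppose that $f$ is not isolated, and take a nonconstant analytic arc $f_t$ in $\mathcal W$ with $f_0=f$. By (c),
\[
\tilde f_t=\tilde f+t^e\xi+O(t^{e+1})\qquad\text{for some }e\ge1,\ \xi\ne0 .
\]
By (\ref{inY}) and Lemma \ref{embed}(i), $\xi$ is a section of $\mathcal T$. By (a), it vanishes at $(1:0)$ and $(0:1)$.

Since $h^1(\cO_{\PP^1})=0$, the section $\xi$ lifts to a pencil $x'(\lambda)=\lambda_0x_0'+\lambda_1x_1'$ with $\mu(x(\lambda),x'(\lambda))=0$. The vanishing at the two points means that $x_i'=\phi_ix_i$ with $\phi_i\in\so(n)$. Subtracting $\phi_0x(\lambda)$, we may assume that $x_0'=0$ and $x_1'=\phi x_1$. The coefficient of $\lambda_0\lambda_1$ in $\mu(x(\lambda),x'(\lambda))$ is then $L(\phi)$. By transversality $\phi=0$, so $\xi=0$. This is a contradiction.

Hence $d_n\le n^{c'N}$, and Theorem \ref{total} is proved. \qed

\subsection{Proof of Corollary \ref{curves}}
The coefficients of the forms $\mathbf m(x(\lambda))$ are polynomials of degree at most $2n+1$ on $X$. They map each irreducible component of $X_n^*$ dominantly to one and the same irreducible affine variety. Let $W$ be its projective closure. By Lemma \ref{embed}(ii), $W$ is birational to $M_n^*$, so $\dim W=8n$. In these coordinates $\rho$ is the linear projection given by evaluation at $(1,0)$ and $(0,1)$. Hence
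\begin{equation}\label{degW}
\deg W\ge d(M_n^*)\ge2^{g/5}.
\end{equation}

We finish with an argument familiar from the boundedness of Fano varieties, see \cite[V.2]{Ko}. Put $e':=(2n+1)e$, and let $w\in W$ be a general point, in particular a smooth one. By hypothesis, irreducible curves of degree at most $e'$ through $w$ cover a dense subset of $W$. A section of $\cO_W(j)$ which vanishes at $w$ to order greater than $je'$ vanishes on all these curves, and so is zero. Thus
\[
h^0(\cO_W(j))\le\binom{je'+8n}{8n}\qquad\text{for all }j\ge1 .
\]
Letting $j\to\infty$, we get $\deg W\le (e')^{8n}$. With (\ref{degW}) this gives the stated bound on $e$. The bound for large $n$ follows from (\ref{genus}), since $\frac{2\sqrt2}{120}>\frac1{50}$.

Finally, a parametrization of degree at most $e$ maps lines to curves of degree at most $e$, and these curves join general pairs of points. \qed

\section{Appendix: orbits of quadratic forms}\label{appendix}

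Let $\Lambda$ be a vector space of dimension $2g>0$ over $\mathbb F_2$ with a symplectic form $\langle\,,\rangle$. By a quadratic form we mean a function $q:\Lambda\to\mathbb F_2$ with $q(v+w)=q(v)+q(w)+\langle v,w\rangle$.

\begin{lemma}\label{forms}
Let $G\subset Sp(\Lambda)$ be a subgroup containing the transvections along the vectors of a basis $v_1,\dots,v_{2g}$. Then fewer than $3^g$ quadratic forms have a $G$-orbit with at most $2^{g/5}$ elements.
\end{lemma}

\begin{proof}
The transvection $w\mapsto w+\langle v,w\rangle v$ fixes $q$ if $q(v)=1$. It sends $q$ to $q+\langle v,\cdot\rangle$ if $q(v)=0$.

Starting from a form $q$, we build a tree in $2g$ steps. Let $q'$ be the current form at step $i$. If $q'(v_i)=1$, we continue with $q'$. If $q'(v_i)=0$, we branch and continue with both $q'$ and $q'+\langle v_i,\cdot\rangle$. The forms at the leaves belong to the orbit of $q$. They are distinct, because the functionals $\langle v_i,\cdot\rangle$ are linearly independent. So if the orbit has at most $2^{g/5}$ elements, some path from the root to a leaf has at most $g/5$ branchings.

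Record the steps at which this path branches, and the choice made at each of them. For every $i$ the record gives the value $q'(v_i)$ at step $i$, and also the difference $q'-q$ at that step. So it determines all the values $q(v_i)$, and hence $q$. The number of forms in question is therefore at most
\[
\sum_{j\le g/5}\binom{2g}j2^j\ \le\ 4^{g/5}\sum_{j=0}^{2g}\binom{2g}j2^{-j}
=\Bigl(4^{1/5}\cdot\frac94\Bigr)^g<3^g .
\]
The last inequality holds because $4\cdot3^5<4^5$.
\end{proof}

\end{document}
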